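\documentclass{llncs}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\val}{val}

\title{The Cost of Automatic Theorem-Proving\\ in Combinatorics on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The usual bound on the time needed to prove a theorem about an automatic sequence mechanically is a tower of exponentials. We show that for a large class of questions the tower is unnecessary. For the fixed point of a uniform morphism, equality of factors is recognized by an automaton of polynomial size, and the critical exponent and each existential property of factors can be determined in polynomial time. For arbitrary automatic sequences, given by a morphism and a coding, these properties are in NP, and squarefreeness is coNP-complete. The lengths of unbordered factors are recognized by an automaton of singly, rather than triply, exponential size.
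\end{abstract}

\section{Introduction}
\label{intro}

A mechanical proof is useful only if the machine stops while we are still waiting for it. The procedure that proves theorems about automatic sequences usually does stop, although the general bound on its running time gives no reason to expect this. In this paper we look for a reason.

Fix an integer $k\geq 2$. A morphism $\sigma:Q^*\to Q^*$ is {\it $k$-uniform} if it maps each letter to a word of length $k$. If $\sigma(q_0)$ begins with $q_0$, then iterating $\sigma$ on $q_0$ produces an infinite fixed point $\bf u$. A sequence $\bf x$ is {\it $k$-automatic} if ${\bf x}=\tau({\bf u})$ for such a fixed point and a letter-to-letter map $\tau$, called a {\it coding}. The same data describe an automaton with state set $Q$ that reads $n$ in base $k$, most significant digit first, and outputs ${\bf x}[n]$ \cite{Cobham}. Unless we say otherwise, $\bf x$ is given in this way, and $m=|Q|$ measures the size of the input.

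We call $\bf x$ {\it pure} if $\tau$ is the identity. For example, the Thue-Morse sequence $\bf t$ is the pure sequence obtained from ${\tt 0}\mapsto{\tt 01}$, ${\tt 1}\mapsto{\tt 10}$.

First-order statements about $\bf x$ involving addition and order can be decided by translating them into automata \cite{BHMV}. This method has been applied to squares and overlaps \cite{ARS}, to recurrence and borders \cite{CRS}, and to the critical exponent \cite{SS}. Henshall and Shallit \cite{HS} implemented it and solved a problem of Currie and Saari \cite{CS} on the unbordered factors of $\bf t$. Their approach, now available in the program {\tt Walnut} \cite{Mousavi}, has become a standard tool \cite{Book}. They also pointed out that each quantifier may cost an exponential, and raised the question of feasibility.

The first exponential is nearly always spent on the same predicate. Write ${\bf x}[i..j)$ for ${\bf x}[i]\cdots{\bf x}[j-1]$, and put
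$$\Eq(i,j,n) \iff {\bf x}[i..i+n)={\bf x}[j..j+n).$$
This hides a universal quantifier, and the subset construction gives it an automaton with $2^{O(m^2)}$ states. Khodier, Schaeffer, and Shallit \cite{KSS} showed how to find the minimal automaton without building the large intermediate ones. Their running time depends on the size of the result, for which we know of no earlier polynomial bound.

An {\it existential factor property} is a sentence $\exists y_1\cdots\exists y_r\ \varphi$, where $\varphi$ is a Boolean combination of linear equations and inequalities, tests ${\bf x}[y]=a$, and instances of $\Eq$. Containing a square, an overlap, a power of a given rational exponent, or an instance of a given pattern are all examples. The sentence is fixed, and the input is $\bf x$. We prove that
\begin{itemize}
\item for pure $\bf x$, the automaton for $\Eq$ has polynomial size, and every existential factor property is decidable in polynomial time (Theorem~\ref{poly} and Corollary~\ref{ptime});
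\item for arbitrary $\bf x$, every existential factor property is in NP (Theorem~\ref{np}), and containing a square is NP-complete (Theorem~\ref{hard});
\item the lengths of the unbordered factors of $\bf x$ are accepted by a deterministic automaton with $2^{m^{O(1)}}$ states, where the construction in \cite{CRS,HS} gives three exponentials (Theorem~\ref{border});
\item if $\bf x$ is instead given by an automaton reading the least significant digit first, as in \cite{HS}, then squarefreeness is PSPACE-complete (Theorem~\ref{lsd}).
\end{itemize}

Some restriction on the sentences is needed, because the full theory has no elementary decision procedure (see \cite[Chap.~6]{Book}). Power-freeness and pattern avoidance were already known to be decidable for large classes of morphic sequences \cite{MS,Cassaigne}, and the squares in a given grammar-compressed word can be found in polynomial time \cite{Ietal}. The latter result does not apply directly to an infinite sequence, whose first square can be extremely far away.

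\section{The decision procedure}

Automata read tuples of integers in parallel, most significant digit first, and accept all representations with leading zeroes. A {\it small automaton} is an NFA with $m^{O(1)}$ states. Small automata are closed under projection and under a bounded number of unions and intersections. The negation of $\Eq$ has a small automaton, which guesses the position of a mismatch.

Whenever $h$ is given we write $K=k^h$ and $B_h(a)=\tau(\sigma^h(a))$. Then
$${\bf x}=B_h({\bf u}[0])\,B_h({\bf u}[1])\,B_h({\bf u}[2])\cdots ,$$
and we call $B_h({\bf u}[I])$ {\it block $I$ of level $h$}. Each factor of $\bf u$ of length $R$ lies in some $\sigma^h(ab)$ with $R\leq K<kR$, so there are at most $kRm^2$ such factors. A word $w$ has {\it period} $p\geq1$ if $w[r]=w[r+p]$ whenever both sides are defined.

Let $F_h$ be the set of positions that are the first or the last mismatch between two distinct words $B_h(a)$ and $B_h(b)$. Thus $|F_h|\leq m^2$. All our upper bounds come from the next lemma. It is a quantitative relative of Moss\'e's recognizability theorem \cite{Mosse}. Branching points have been used in a similar way to limit the automorphisms of a subshift \cite{DDMP}.

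\begin{lemma}
\label{sync}
Let $w$ be a factor of $\bf x$ with $|w|\geq(m+2)K$ that has none of the periods $K,2K,\ldots,mK$. If $w$ occurs at positions $i$ and $j$, then
\begin{itemize}
\item[(a)] $i=j$ or $|j-i|>K$;
\item[(b)] $j-i\equiv f'-f\pmod K$ for some $f,f'\in F_h$.
\end{itemize}
\end{lemma}

\begin{proof}
The occurrence at $i$ contains $m+1$ consecutive blocks of level $h$. Two of them are equal, say at distance $dK$ with $1\leq d\leq m$. Call an index $r\in[0,|w|-dK)$ {\it good} if $w[r]=w[r+dK]$. There are $K$ consecutive good indices, and by hypothesis some index is not good.

If $0<|j-i|\leq K$, then $w$ has period $|j-i|$. Goodness then has this period too, so every index is good. This contradiction proves (a).

For (b), choose an index $r$ that is not good but is immediately preceded, or immediately followed, by $K$ good indices. Positions $i+r$ and $i+r+dK$ occupy the same place in two blocks, and this place is the first, or the last, mismatch between them. Hence $(i+r)\bmod K\in F_h$. The same argument gives $(j+r)\bmod K\in F_h$.
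\qed
\end{proof}

\begin{theorem}
\label{poly}
If $\bf x$ is pure, then $\Eq$ is accepted by a DFA with $O(m^{25})$ states, and this DFA can be computed in polynomial time.
\end{theorem}

\begin{proof}
Write $a\approx_h b$ if $\sigma^h(a)=\sigma^h(b)$. Each of these equivalence relations on $Q$ contains the previous one and is determined by it. So they coincide for $h\geq m$.

Suppose the digits read so far represent $(I,J,N)$. If $h$ digits remain and represent $(i',j',n')$, the automaton has to decide
$$\Eq(IK+i',\ JK+j',\ NK+n').$$
By the Myhill-Nerode theorem, it suffices to give $(I,J,N)$ one of $O(m^{25})$ labels, so that the label determines the answer for all $h,i',j',n'$.

If $N\leq m+2$, the label consists of $N$ and the factors of length $m+4$ that begin at $I$ and at $J$.

Now let $N\geq m+3$ and $v={\bf x}[I+1..I+N)$. We put in the label four factors of length $m+4$, called {\it windows}: those that begin at $I$ and $J$, and those that end at $I+N+1$ and $J+N+1$. There are $O(m^{12})$ choices. The first of the two factors being compared consists of a head inside block $I$, the word $\sigma^h(v)$, and a tail inside blocks $I+N$ and $I+N+1$. The windows determine whether the head and the tail match their counterparts. With $\delta$ standing for $j'-i'$, it remains to determine the set
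$$S=\{(h,\delta)\ :\ |\delta|<k^h,\ \ \sigma^h(v)\text{ occurs at position }(J+1)k^h+\delta\}.$$
Since $\sigma({\bf x})={\bf x}$, we have
\begin{equation}
\label{up}
(h,\delta)\in S\ \Longrightarrow\ (h+1,k\delta)\in S.
\end{equation}
Let $h_1$ be the least $h$ such that $v$ has some period $d\leq m$ modulo $\approx_h$, and fix such a $d$. If there is no such $h$, put $h_1=\infty$. Then $h_1\leq m$ or $h_1=\infty$.

\medskip
\noindent{\bf Levels $h\geq h_1$.}
Here $\sigma^h(v)$ has period $dK$. Let $z$ be the factor of the same length at position $(J+1)K+\delta$. Then $(h,\delta)\in S$ if and only if $z$ has period $dK$ and its first $dK$ letters agree with those of $\sigma^h(v)$. The windows determine the second condition.

For every $\delta$, the word $z$ contains blocks $J+2,\ldots,J+N-2$. This part of $z$ has period $dK$ exactly when ${\bf x}[J+2..J+N-1)$ has period $d$ modulo $\approx_h$. That happens exactly when $h\geq h_2$, for some $h_2\in\{0,\ldots,m,\infty\}$. Every other pair of letters of $z$ at distance $dK$ lies in the image of a window. So the windows and $(h_1,d,h_2)$ determine this part of $S$. There are $O(m^3)$ choices for the triple.

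\medskip
\noindent{\bf Levels $h<h_1$.}
Here Lemma~\ref{sync} applies to $\sigma^h(v)$. By part (a), each level has at most one pair $(h,\delta)\in S$ with $\delta\geq0$ and at most one with $\delta<0$. By (\ref{up}), this part of $S$ consists of at most two chains
$$(g,\delta),\ (g+1,k\delta),\ (g+2,k^2\delta),\ \ldots,$$
each continuing through all levels below $h_1$. We claim that there are $O(m^5)$ possible first elements.

The word $\sigma^h(v)$ also occurs at $(I+1)K$. So by part (b), the second coordinate at level $h$ lies in a set $D_h$ of at most $2m^4$ integers that does not depend on $(I,J,N)$. This proves the claim when $h_1\leq m$.

When $h_1=\infty$, the chains are infinite. Let $\Xi$ be the set of fractions $\delta/k^g$ arising from infinite chains, over all $(I,J,N)$. Every finite subset of $\Xi$ lies in $D_h/k^h$ for all large $h$, so $|\Xi|\leq2m^4$. Given $\xi\in\Xi$, let $g_0$ be the least level for which $\xi k^{g_0}$ is an integer. For $h\geq g_0$, we have $(h,\xi k^h)\in S$ if and only if $\sigma^{g_0}(v)$ agrees modulo $\approx_{h-g_0}$ with the factor at position $(J+1+\xi)k^{g_0}$. Hence a chain with fraction $\xi$ begins at one of the levels $g_0,\ldots,g_0+m$. The claim follows, and there are $O(m^{12+3+5+5})$ labels.

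\medskip
\noindent{\bf Construction.}
We use the method of \cite{KSS}. Angluin's algorithm \cite{Angluin} learns a minimal DFA from membership and equivalence queries, in time polynomial in its size and in the length of the longest counterexample. The DFAs it proposes are no larger than the target. We answer membership queries with the small automaton for $\neg\Eq$.

Given a proposed DFA, we first test whether prepending $[0,0,0]$ ever changes its answer. If not, it defines a relation $E$, and we test whether, for all $i,j,n$,
$$E(i,j,0)\quad\text{and}\quad \bigl(E(i,j,n+1)\iff E(i,j,n)\wedge{\bf x}[i+n]={\bf x}[j+n]\bigr).$$
Each test is an emptiness test for a small automaton. If all succeed, then $E=\Eq$ by induction on $n$. Otherwise we obtain at most two words of polynomial length, one of which is a counterexample, and membership queries tell us which.
\qed
\end{proof}

The {\it critical exponent} of $\bf x$ is the supremum of $|w|/p$, where $w$ is a factor and $p$ is a period of $w$.

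\begin{corollary}
\label{ptime}
For pure sequences, every existential factor property is decidable in polynomial time. The critical exponent, finite or infinite, is computable in polynomial time, and so is the corresponding supremum over prefixes.
\end{corollary}

\begin{proof}
Every atom and every negated atom now has a small automaton, so the first assertion reduces to an emptiness test.

The critical exponent is $1+\sup n/p$, taken over the pairs with $p\geq1$ and $\exists i\ \Eq(i,i+p,n)$. For prefixes we take $i=0$. These pairs are accepted by a small automaton, with $N$ states say, and we may assume that every state lies on an accepting path. We use a cycle argument like that of \cite{SS}.

Fix a rational $\alpha\geq0$. If a word $z$ represents $(p,n)$, put $\val(z)=n-\alpha p$, so that $\val(zz')=k^{|z'|}\val(z)+\val(z')$. The supremum exceeds $\alpha$ if and only if
\begin{itemize}
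\item some accepted word of length at most $N$ has positive value; or
\item there are a path $z$ from an initial state and a cycle $v$ at its end, both of length at most $N$, with $\val(zv)>\val(z)$.
\end{itemize}
Indeed, in the second case $\val(zv^t)\to\infty$. Conversely, if a shortest accepted word of positive value is longer than $N$, write it as $zvz'$ with $v$ a nonempty cycle and $|zv|\leq N$. Then $\val(zz')\leq0$, so $\val(zv)>\val(z)$.

Dynamic programming gives the largest value of a path with given endpoints and length, so both conditions can be tested in polynomial time. They are inequalities $n_0>\alpha p_0$ from a finite list independent of $\alpha$, with $0\leq n_0,p_0<k^{2N}$. Hence the supremum is either infinite or a fraction with numerator and denominator below $k^{2N}$. Binary search, followed by rounding with continued fractions, finds it.
\qed
\end{proof}

\begin{remark}
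Codings that can be undone locally are harmless. Suppose that ${\bf x}[i..i+\rho+1)$ always determines ${\bf u}[i]$. Two factors of $\bf x$ of length $n\geq\rho$ are equal if and only if their last $\rho$ letters agree and the factors of $\bf u$ of length $n-\rho$ at the same positions agree. Factors of $\bf u$ of length $\rho$ can be tracked with $O(\rho m^2)$ states. So Corollary~\ref{ptime} holds in time polynomial in $m$ and $\rho$. This covers the Rudin-Shapiro and paperfolding sequences, the other two examples treated in \cite{HS}.
\end{remark}

\section{Arbitrary codings}

For a general coding, (\ref{up}) fails, and the shortest witness to a property may have superpolynomially many digits. We show that these digits can be chosen so regularly that they have a short description.

A word is {\it $s$-simple} if it is a product of at most $s$ words, each having a period at most $s$. In particular, a word of length at most $s$ is $s$-simple. An integer is {\it simple} if the base-$k$ representation of its absolute value is $m^{O(1)}$-simple. In what follows the implied polynomial is increased only a bounded number of times. A tuple of a bounded number of simple integers, written in parallel, is again an $m^{O(1)}$-simple word.

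The next lemma adds a parameter to the known structure of lexicographically least words in a regular language; compare \cite{FS}.

\begin{lemma}
\label{least}
Let $A$ be an NFA with $N$ states that reads two words of equal length in parallel. Let $z$ be $s$-simple, and let $y$ be the lexicographically least, or greatest, word such that $A$ accepts $(z,y)$. Then $y$ is $3s(N+1)$-simple.
\end{lemma}

\begin{proof}
We treat the least word. Fix an accepting run, and consider one of the pieces of $z$, with period $\rho\leq s$. Cut the corresponding part of $y$ into segments of length $\rho N$ and a shorter remainder. In each segment the run has a loop whose length is one of $\rho,2\rho,\ldots,N\rho$. Choose one such loop in each segment.

Suppose that $y=y_1\alpha y_2\beta y_3$, where $\alpha$ and $\beta$ are chosen loops of the same length $\ell$. Repeating one loop and deleting the other does not change $z$, because its piece has period $\ell$. So $y_1\alpha\alpha y_2y_3$ and $y_1y_2\beta\beta y_3$ are both accepted together with $z$. Minimality gives $y_2\beta\leq\alpha y_2$ and $\alpha y_2\leq y_2\beta$. Therefore $\alpha y_2\beta$ has period $\ell$.

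For each length $\ell$ that occurs, take the interval from the first to the last chosen loop of that length. These are at most $N$ intervals, each with a period at most $\rho N$, and they contain all the chosen loops. Each remaining gap is shorter than $3\rho N$. So this part of $y$ is a product of at most $2N+1$ words with periods at most $3sN$.
\qed
\end{proof}

Thus, if a relation has a small automaton and all but one of its boundedly many arguments are simple, then the least value of the last argument is simple. So is the greatest value, when there is one. In particular, sums and differences of simple integers are simple, as are their residues modulo powers of $k$. Every element of $F_h$ is simple as well.

A {\it tile} is a set of triples defined by a small automaton together with a bounded number of additional inputs, which are fixed simple integers.

\begin{lemma}
\label{tile}
Every triple satisfying $\Eq$ belongs to a tile all of whose members satisfy $\Eq$.
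\end{lemma}

\begin{proof}
Let $w={\bf x}[i..i+n)={\bf x}[j..j+n)$. We may assume $n\geq1$. Let $M=k^H$ be the least power of $k$ with $M\geq n$. Write $i=IM+i_0$ and $j=JM+j_0$ with $0\leq i_0,j_0<M$, and put
$$W=B_H({\bf u}[I]{\bf u}[I+1]),\qquad W'=B_H({\bf u}[J]{\bf u}[J+1]),\qquad \delta=j_0-i_0.$$
Then $w$ occurs at $i_0$ in $W$ and at $j_0$ in $W'$. Our tile will consist of the triples $(I'M+i_1,\ J'M+j_1,\ n_1)$, with $0\leq i_1,j_1<M$, such that $\bf u$ has the same two letters at $I'$ as at $I$, the same two letters at $J'$ as at $J$, and $(i_1,j_1,n_1)$ satisfies the constraints below.

The interval $[i_0,i_0+n/2]$ contains a simple integer $c$. If $H\geq2$ we take a multiple of $k^{H-2}$, and otherwise we take $i_0$. Likewise $[j_0,j_0+n/2]$ contains a simple integer $c'$.

Let $h$ be the least level such that $n<(2m+2)K$ or $w$ has a period $dK$ with $d\leq m$. Then $h\leq H$. If $h>0$, Lemma~\ref{sync} applies at level $h-1$ and shows that $\delta\bmod k^{h-1}$ is simple. So in all cases $\delta\bmod K$ is simple.

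\medskip
\noindent{\bf Case 1: $n<(2m+2)K$.}
Then $|\delta|<k(2m+2)K$, so $\delta$ itself is simple. Let $[s,t)$ be the maximal interval containing $[i_0,i_0+n)$ on which the equation $W[r]=W'[r+\delta]$ is defined and true. Then $t$ is the least $r\geq c$ where this fails. Also $s=0$, or $s-1$ is the greatest $r<c$ where it fails. By Lemma~\ref{least}, $s$ and $t$ are simple. We impose
$$s\leq i_1,\qquad i_1+n_1\leq t,\qquad j_1-i_1=\delta .$$
These constraints hold for the given triple and imply $\Eq$.

\medskip
\noindent{\bf Case 2: $n\geq(2m+2)K$.}
Then $w$ has a period $q=dK\leq n/2$. Extend the two occurrences of $w$ to maximal factors $W[s..t)$ and $W'[s'..t')$ of period $q$. Their endpoints are obtained from the failures of $W[r]=W[r+q]$ nearest to $c$, and of $W'[r]=W'[r+q]$ nearest to $c'$. So they are simple. We impose
$$s\leq i_1,\quad i_1+n_1\leq t,\quad s'\leq j_1,\quad j_1+n_1\leq t',\quad j_1-i_1\equiv\delta\pmod q.$$
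Again these hold for the given triple. Since $|w|\geq q$, the two maximal factors belong to the same periodic word, shifted by $\delta$, so the constraints imply $\Eq$. A small automaton can check the congruence, given $K$ and $\delta\bmod K$, because the digits from level $h$ upward need only be examined modulo $d\leq m$.
\qed
\end{proof}

\begin{theorem}
\label{np}
For arbitrary $k$-automatic sequences, every existential factor property is in {\rm NP}.
\end{theorem}

\begin{proof}
Suppose that $\varphi(y_1,\ldots,y_r)$ has a solution. For each instance of $\Eq$ that is true at this solution, take the tile given by Lemma~\ref{tile}. For every other atom, take a small automaton asserting that it has the same truth value as at the solution. The conjunction of these conditions is a small automaton with simple parameters. It accepts our solution, and every tuple it accepts satisfies $\varphi$. By Lemma~\ref{least}, the least accepted word of a suitable length is $m^{O(1)}$-simple. So $\varphi$ has a solution written as
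$$v_1^{N_1}v_1'\,v_2^{N_2}v_2'\cdots v_s^{N_s}v_s',$$
where $s$ and the lengths of all the $v_t$ and $v'_t$ are polynomially bounded.

For each atom of $\varphi$, fix a small automaton accepting it or its negation. Together, their Boolean transition matrices on $v_t^N$ take at most $2^{m^{O(1)}}$ values as $N$ varies. We can therefore reduce each $N_t$ below this bound without changing the truth value of any atom. The words $v_t,v'_t$ and the exponents $N_t$, in binary, form a certificate of polynomial size. It is checked by repeated squaring of the matrices.
\qed
\end{proof}

\section{Borders}

A {\it border} of a word is a nonempty proper prefix that is also a suffix. A shortest border is itself unbordered, and is at most half as long as the word. The statement that $\bf x$ has an unbordered factor of length $n$ has three alternating quantifiers, and the construction in \cite{CRS,HS} performs a subset construction for each. One is enough.

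\begin{theorem}
\label{border}
For every $k$-automatic sequence $\bf x$, the set of lengths of its unbordered factors is accepted by a DFA with $2^{m^{O(1)}}$ states, reading the least significant digit first. Deciding whether $\bf x$ has an unbordered factor of every length is in {\rm PSPACE}.
\end{theorem}

\begin{proof}
The idea is that a shortest border of length about $k^h$ can be detected from polynomially many possible pieces of information at level $h$. We proceed in four stages.

\medskip
\noindent{\bf Stage 1: the clock.}

A {\it name} $\phi$ consists of two letters $a,b$ and a choice of ``first'' or ``last''. Let $f_h(\phi)$ be the corresponding mismatch between $B_h(a)$ and $B_h(b)$, or $0$ if these words are equal. Splitting them into $k$ parts gives
\begin{equation}
\label{rec}
f_{h+1}(\phi)=cK+f_h(\phi^*),
\end{equation}
where the digit $c$ and the name $\phi^*$ depend only on $\phi$ and on which words $B_h(\cdot)$ are equal.

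A {\it comparison} $\mu$ consists of letters $a,b_1,b_2,b_3$, names $\phi,\phi'$, and a choice of ``first'' or ``last''. At level $h$ it compares $B_h(a)$ with the factor of length $K$ of $B_h(b_1b_2b_3)$ that begins at $K+f_h(\phi')-f_h(\phi)$. Let $g_h(\mu)$ be the chosen mismatch, or $0$ if there is none. The {\it clock} at level $h$ is the vector of bits telling which comparisons find a mismatch. It has polynomial length. Taking $\phi=\phi'$ shows that it records which words $B_h(\cdot)$ are equal.

By (\ref{rec}), a comparison at level $h+1$ splits into $k$ comparisons at level $h$. Explicitly, let $c,c'$ be the digits supplied by (\ref{rec}) for $\phi,\phi'$. The part numbered $t\in[0,k)$ uses the letter $\sigma(a)[t]$, the names $\phi^*,\phi'^*$, and the three letters of $\sigma(b_1b_2b_3)$ centered at position $k+t+c'-c$. This position lies in $[1,3k-2]$. Consequently the clock at level $h$ determines the clock at level $h+1$. For each $\mu$ it also determines a digit $c$ and a comparison $\mu^*$ with
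\begin{equation}
\label{rec2}
g_{h+1}(\mu)=cK+g_h(\mu^*).
\end{equation}

\noindent{\bf Stage 2: profiles and contexts.}

The {\it profile} of $r\in[0,K)$ is the vector of signs of the numbers $r-g_h(\mu)$. The values $g_h(\mu)$ are polynomially many points on a line, so {\it only polynomially many profiles occur at each level}. By (\ref{rec2}), the profile of $r+cK$ at level $h+1$ is determined by the digit $c$, the clock at level $h$, and the profile of $r$.

Put $\ell=m+6$ and $R=k\ell+3$. Extend $\bf u$ to negative indices by a new letter $\#$, with $\sigma(\#)=\#^k$. Consider a factor ${\bf x}[i..e)$, and write $i=IK+i'$ and $e=JK+e'$ with $0\leq i',e'<K$. Its {\it context} at level $h$ is
$$\bigl({\bf u}[I..I+R+1),\ \ {\bf u}[J-R..J+1),\ \ \min(J-I,R)\bigr).$$
There are polynomially many possible values for each of the three entries, and they can be listed in polynomial time. The context at level $h$ is determined by the context at level $h+1$ and the digits of $i$ and $e$ in position $h$.

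\medskip
\noindent{\bf Stage 3: detecting a border.}

A {\it test} at level $h$ consists of names $\phi,\phi'$ and an integer $\Lambda$ with $4\leq\Lambda<\min(J-I,R)$. Put
$$\delta=f_h(\phi')-f_h(\phi),\qquad P=J-I-\Lambda,\qquad p=PK+\delta .$$
Then $0<p<e-i$. The test {\it succeeds} if ${\bf x}[t]={\bf x}[t+p]$ for all $t\in[i,e-p)$, in which case ${\bf x}[i..e)$ is bordered.

Since $|\delta|<K$ and $\Lambda\geq4$, the interval $[i,e-p)$ is the union of
\begin{itemize}
\item the interval $[i,(I+1)K)$;
\item blocks $I+1,\ldots,I+\Lambda-2$;
\item blocks $J-2$ and $J-1$, translated by $-p$;
\item the interval $[JK,e)$, translated by $-p$.
\end{itemize}
On each piece, the required equality is a comparison, or a suffix or prefix of one. For the last two items we exchange $\phi$ and $\phi'$. All the blocks involved have numbers in $[I,I+\Lambda+1]$ or $[J-\Lambda-1,J]$, so the context supplies their letters. The clock settles the complete blocks. The first piece matches if its comparison has no mismatch or $i'$ exceeds the last mismatch. The last piece matches if its comparison has no mismatch or $e'$ is at most the first mismatch. Hence the outcome of every test is determined by the clock, the context, and the profiles of $i'$ and $e'$.

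Conversely, let $w$ be the shortest border of ${\bf x}[i..e)$. If $|w|<\ell$, it can be read from the context at level $0$. Otherwise choose $h$ with $\ell K\leq|w|<k\ell K$. Being unbordered, $w$ has none of the periods $K,\ldots,mK$. It occurs at $i$ and at $i+p$, where $p=e-i-|w|\geq|w|$. By Lemma~\ref{sync}, we can write $p=PK+\delta$ with $\delta=f_h(\phi')-f_h(\phi)$ for some names $\phi,\phi'$, and then $P\geq1$. For $\Lambda=J-I-P$ we have
$$|w|=\Lambda K+e'-i'-\delta ,$$
so $\ell-2<\Lambda<k\ell+2$. This is a test, and it succeeds.

Thus ${\bf x}[i..e)$ is unbordered if and only if it has no border shorter than $\ell$ and no test succeeds at any level.

\medskip
\noindent{\bf Stage 4: the automaton.}

Reading $n$ from its least significant digit, a nondeterministic machine guesses the digits of $i$ and computes those of $e=i+n$. At each level it keeps a {\it record} consisting of the carry, the profiles of $i'$ and $e'$, and a guessed context. It checks each new context against the preceding one. It rejects if it sees a border shorter than $\ell$ at level $0$, or if a test succeeds.

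Call a record {\it final} if its carry is $0$ and its context is that of $I=J=0$. On a run ending in a final record, all guessed contexts are correct, since each determines the one before it. No test exists at higher levels. So $\bf x$ has an unbordered factor of length $n$ if and only if a final record can be reached on the digits of $n$ followed by some zeroes.

Now apply the subset construction. The clock is the same on all runs, and at any level only polynomially many records occur. A state of the resulting DFA is therefore a clock together with a list of polynomially many records. It has $m^{O(1)}$ bits, and its successors can be computed in polynomial time. A state is accepting if reading zeroes from it leads to a list containing a final record. This can be checked in polynomial space, as can the reachability of a rejecting state.
\qed
\end{proof}

\begin{remark}
An automaton with $N$ states that generates $\bf x$ from the least significant digit can be reversed, giving $m\leq N^N$. So with the input convention of \cite{HS}, Theorem~\ref{border} gives two exponentials in place of three.
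\end{remark}

\section{Additional results}

We now show that Theorem~\ref{np} is best possible, and that Theorem~\ref{poly} fails for general codings. In this section $k=2$. Let ${\bf s}[n]=({\bf t}[n],{\bf t}[n+1])$. This sequence is $2$-automatic, and it is squarefree because $\bf t$ is overlapfree \cite{Thue}.

\begin{theorem}
\label{hard}
Squarefreeness of $2$-automatic sequences is {\rm coNP}-complete, even over a fixed output alphabet. Moreover, for infinitely many $m$ there is a sequence for which every NFA accepting $\Eq$ has $e^{\Omega(\sqrt{m\log m})}$ states.
\end{theorem}

\begin{proof}
Membership in coNP follows from Theorem~\ref{np}. Let $D$ be a DFA over $\{0,1\}$. Let ${\bf x}[0]$ and ${\bf x}[1]$ be two letters that occur nowhere else. For $h\geq0$, $c\in\{0,1\}$, and $0\leq r<2^h$, put
$${\bf x}[2^{h+1}+c2^h+r]=(h\bmod2,\ \epsilon,\ {\bf s}[r],\ \beta).$$
Here $\epsilon=1$ if and only if $r=0$. Also $\beta=1$ if and only if $c=0$ and $D$ accepts the $h$-digit representation of $r$. This sequence has an automaton with $O(|D|)$ states. Call the intervals $[2^{h+1},2^{h+2})$ {\it zones}. The first coordinate changes exactly at the boundaries between zones.

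We claim that a square ${\bf x}[a..a+2p)$ lies inside one zone. It avoids positions $0$ and $1$. If the first coordinate changes in the square, then it changes within the first half. Let $t$ be the first boundary after $a$, so that $t<a+p$, and let $t'$ be the next one. Since $t+p$ is a boundary of the same kind as $t$, we have $t'<t+p$. There are three cases.
\begin{itemize}
\item If $t'<a+p$, then $[t,t')$ and $[t+p,t'+p)$ are zones of equal length.
\item If $t'>a+p$, then $t'-p$ is a boundary strictly between $a$ and $t$.
\item If $t'=a+p$, then the zone $[t',t+p)$ has length $t-a$, and is no longer than the zone ending at $t$.
\end{itemize}
Each case is impossible, and the claim follows.

Since $\bf s$ is squarefree, a square inside a zone contains a letter with $\epsilon=1$. It then contains both such letters, so it is the whole zone. Hence $\bf x$ contains a square if and only if, for some $h$, the automaton $D$ accepts no word of length $h$.

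We finish with the encoding of Stockmeyer and Meyer \cite{SM}. Given a formula in 3-CNF with $C$ clauses, assign a small prime to each variable, and let $h$ make a variable true when its prime divides $h$. The values of $h$ that falsify clause $i$ form a set $X_i$ of residues modulo a polynomially bounded number $n_i$. Let $D$ accept all words of length at most $C$, and all words that begin with $0^{i-1}1$, for some $i\leq C$, and whose length modulo $n_i$ lies in $X_i$. Then $D$ has polynomial size, and $\bf x$ contains a square if and only if the formula is satisfiable.

For the last assertion, let $n_1,\ldots,n_C$ instead be the first $C$ primes, and let $X_i$ consist of the nonzero residues. Then $m=O(C^2\log C)$, and the shortest square has period $2^h$ with $h=n_1\cdots n_C=e^{\Omega(C\log C)}$. An NFA for $\Eq$ with $N$ states gives one with $O(N)$ states for the pairs $(i,p)$ with $p\geq1$ and $\Eq(i,i+p,p)$. It accepts a word of length $O(N)$, so $N=\Omega(h)$.
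\qed
\end{proof}

The direction in which the digits are read also matters.

\begin{theorem}
\label{lsd}
If $\bf x$ is given by an automaton reading the least significant digit first, then every existential factor property is in {\rm PSPACE}, and squarefreeness is {\rm PSPACE}-complete.
\end{theorem}

\begin{proof}
Each atom or its negation still has an NFA of polynomial size. We guess a solution digit by digit and simulate the subset constructions, which takes polynomial space.

For hardness, we reduce from the PSPACE-complete problem of deciding whether DFAs $D_1,\ldots,D_n$ over $\{0,1\}$ accept a common word \cite{Kozen}. Let $b$ be the least power of $2$ exceeding $2n$. For $N\geq0$, let ${\bf x}[Nb..Nb+b)$ be
$${\bf s}[N]\ \ (1,e_1)\cdots(n,e_n)\ \ (1,1)\cdots(n,1),$$
followed by distinct padding letters. The letters of $\bf s$, the pairs, and the padding letters come from disjoint alphabets. Here $e_j=1$ if the binary digits of $N$, least significant first, form a word $z1$ such that $D_j$ accepts $z$. Otherwise $e_j=0$. An automaton of polynomial size generates $\bf x$ by reading the lowest $\log_2b$ digits and then simulating at most one other automaton.

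A square containing a letter of $\bf s$ would have period divisible by $b$, and would yield a square in $\bf s$. Any other square lies within one of the displayed words and consists of all its $2n$ pairs. So $\bf x$ contains a square if and only if $e_1=\cdots=e_n=1$ for some $N$, that is, if and only if the automata accept a common word.
\qed
\end{proof}

\section{Further work}

We have made no attempt to optimize the exponent in Theorem~\ref{poly}. It would be useful to find its true value, and to implement the construction of Theorem~\ref{border}. We have not proved a lower bound to match that theorem.

\section{Open problems}

Is it PSPACE-hard to decide whether an automatic sequence has an unbordered factor of every length?

Can squarefreeness of the fixed point of a nonuniform morphism be decided in polynomial time?

\begin{thebibliography}{99}

\bibitem{ARS}
J.-P. Allouche, N. Rampersad, and J. Shallit.
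Periodicity, repetitions, and orbits of an automatic sequence.
{\it Theoret. Comput. Sci.} {\bf 410} (2009), 2795--2803.

\bibitem{Angluin}
D. Angluin.
Learning regular sets from queries and counterexamples.
{\it Inform. Comput.} {\bf 75} (1987), 87--106.

\bibitem{BHMV}
V. Bruy\`ere, G. Hansel, C. Michaux, and R. Villemaire.
Logic and $p$-recognizable sets of integers.
{\it Bull. Belg. Math. Soc.} {\bf 1} (1994), 191--238.

\bibitem{Cassaigne}
J. Cassaigne.
An algorithm to test if a given circular HD0L-language avoids a pattern.
In {\it IFIP World Computer Congress '94}, Vol.~1, 1994, pp.~459--464.

\bibitem{CRS}
\'E. Charlier, N. Rampersad, and J. Shallit.
Enumeration and decidable properties of automatic sequences.
{\it Internat. J. Found. Comput. Sci.} {\bf 23} (2012), 1035--1066.

\bibitem{Cobham}
A. Cobham.
Uniform tag sequences.
{\it Math. Systems Theory} {\bf 6} (1972), 164--192.

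\bibitem{CS}
J. D. Currie and K. Saari.
Least periods of factors of infinite words.
{\it RAIRO Inform. Th\'eor. Appl.} {\bf 43} (2009), 165--178.

\bibitem{DDMP}
S. Donoso, F. Durand, A. Maass, and S. Petite.
On automorphism groups of low complexity subshifts.
{\it Ergodic Theory Dynam. Systems} {\bf 36} (2016), 64--95.

\bibitem{FS}
L. Fleischer and J. Shallit.
The state complexity of lexicographically smallest words and computing successors.
In {\it Developments in Language Theory 2020}, LNCS 12086, Springer, 2020, pp.~83--95.

\bibitem{HS}
D. Henshall and J. Shallit.
Automatic theorem-proving in combinatorics on words.
arXiv:1203.3758, 2012. A later version, with D. Go\v{c}, appeared in {\it CIAA 2012}.

\bibitem{Ietal}
T. I, W. Matsubara, K. Shimohira, S. Inenaga, H. Bannai, M. Takeda, K. Narisawa, and A. Shinohara.
Detecting regularities on grammar-compressed strings.
{\it Inform. Comput.} {\bf 240} (2015), 74--89.

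\bibitem{KSS}
M. Khodier, L. Schaeffer, and J. Shallit.
Self-verifying predicates in B\"uchi arithmetic.
arXiv:2507.19717, 2025.

\bibitem{Kozen}
D. Kozen.
Lower bounds for natural proof systems.
In {\it Proc. 18th FOCS}, 1977, pp.~254--266.

\bibitem{MS}
F. Mignosi and P. S\'e\'ebold.
If a D0L language is $k$-power free then it is circular.
In {\it ICALP '93}, LNCS 700, Springer, 1993, pp.~507--518.

\bibitem{Mosse}
B. Moss\'e.
Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution.
{\it Theoret. Comput. Sci.} {\bf 99} (1992), 327--334.

\bibitem{Mousavi}
H. Mousavi.
Automatic theorem proving in Walnut.
arXiv:1603.06017, 2016.

\bibitem{SS}
L. Schaeffer and J. Shallit.
The critical exponent is computable for automatic sequences.
{\it Internat. J. Found. Comput. Sci.} {\bf 23} (2012), 1611--1626.

\bibitem{Book}
J. Shallit.
{\it The Logical Approach to Automatic Sequences: Exploring Combinatorics on Words with Walnut}.
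Cambridge University Press, 2022.

\bibitem{SM}
L. J. Stockmeyer and A. R. Meyer.
Word problems requiring exponential time.
In {\it Proc. 5th STOC}, 1973, pp.~1--9.

\bibitem{Thue}
A. Thue.
\"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen.
{\it Norske Vid. Selsk. Skr. Mat. Nat. Kl.} {\bf 1} (1912), 1--67.

\end{thebibliography}

\end{document}
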